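\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\ff}{{\mathbf f}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Isolated Singularities: A Short Proof]{A Short Proof of the Asymptotics at Isolated Singularities of Elliptic Systems with Power-Law Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ghergu, Kim and Shahgholian on isolated singularities of nonnegative solutions to $-\Delta\bu=|\bu|^{\alpha-1}\bu$, in the whole range $1<\alpha\le\frac{n+2}{n-2}$. The main step is a moving spheres argument that needs no prior pointwise bound: a smallest ball on which the Kelvin comparison fails satisfies a Harnack inequality, and this rules the ball out. The resulting gradient estimate gives both the upper bound and the asymptotic radial symmetry. We use no blowup analysis, no classification of global solutions and no result on the scalar equation.
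\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $n\ge3$, $m\ge1$ and $1<\alpha\le\frac{n+2}{n-2}$. We are interested in the behavior at the origin of $C^2$ solutions $\bu=(u_1,\dots,u_m)$, with nonnegative components, of
\begin{equation}\label{eq:main}
-\Delta\bu=|\bu|^{\alpha-1}\bu\quad\text{in }B_1\setminus\{0\}\subset\R^n.
\end{equation}
In the variables $t=-\log|x|$ and $\theta=x/|x|$, the function $\bv(t,\theta)=|x|^\beta\bu(x)$ solves
\begin{equation}\label{eq:cyl}
\partial_{tt}\bv+\mu\,\partial_t\bv+\Delta_\theta\bv-\lambda\bv+|\bv|^{\alpha-1}\bv=0,
\end{equation}
where
\begin{equation}\label{eq:const}
\beta=\frac2{\alpha-1},\qquad\lambda=\beta(n-2-\beta),\qquad\mu=2\beta-n+2.
\end{equation}

For $m=1$, the singularities were described by Lions \cite{Lions} when $\alpha<\frac n{n-2}$, by Aviles \cite{Av} when $\alpha=\frac n{n-2}$, by Gidas and Spruck \cite{GS} when $\frac n{n-2}<\alpha<\frac{n+2}{n-2}$, and by Caffarelli, Gidas and Spruck \cite{CGS} when $\alpha=\frac{n+2}{n-2}$. Ghergu, Kim and Shahgholian \cite{GKS} extended all four cases to the system. The critical system was also studied by Caju, do \'O and Santos \cite{COS}.

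The central difficulty is to show that $\bu$ is bounded by $C|x|^{-\beta}$ and is asymptotically radial. There are two established routes through reflection methods. The first is the measure-theoretic form of moving planes in \cite{CGS}, simplified by C. Li \cite{CLi} and recently applied to a weakly coupled system in \cite{CYY}. The second begins with an upper bound, proved by blowup and reflection, and deduces the symmetry afterwards; see \cite{CL,KMPS,CJSX}, and the recent refinement by Du and Yang \cite{DY} for general scalar nonlinearities. The proof in \cite{GKS} takes the second route. It also relies on the classification of solutions in $\R^n$ and in $\R^n\setminus\{0\}$, on a second Pohozaev invariant, and on two further monotonicity functionals for $\alpha=\frac n{n-2}$.

Here one continuity argument replaces both routes. The method of moving spheres \cite{LZ} compares $\bu$ with its Kelvin transform in a ball $B_r(z)$. In a local problem this comparison requires $r^{n-2}|\bu|$ to be small near $z$, which is why an upper bound is usually proved first. We instead consider all balls at once and look at a smallest one for which the comparison fails. The comparison holds in all smaller balls inside it, and this yields a Harnack inequality there. The required smallness then follows from $\bu\in L^{n/(n-2)}_{\rm loc}(B_1)$, which is automatic for $\alpha\ge\frac n{n-2}$. We have not found this argument in the literature.

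Its ingredients are known. Bounds for $\nabla\log u$ were derived from Kelvin comparisons by Y.Y. Li and his collaborators (see \cite[Section 2.1]{LN}), and were used near a singularity in \cite{CJSX}. In the scalar critical case, inequality \eqref{eq:convex} below expresses the convexity of balls in the conformal metric, an idea of Schoen \cite{Sch} that is also used in \cite{KMPS}. The maximum principle on sets of small measure was brought into reflection methods by Berestycki and Nirenberg \cite{BN}. Other borrowed ideas are credited where they occur.

\subsection{Main Results}

The first statement is the main theorem of \cite{GKS}, slightly sharpened: the constant $C$ in (ii) does not depend on $m$, and (iii) gives a limit in place of two-sided bounds.

\begin{theorem}\label{thm:main}
Let $1<\alpha\le\frac{n+2}{n-2}$, and let $\bu$ be a nonnegative solution of \eqref{eq:main} whose singularity at the origin is not removable.
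\begin{enumerate}[(i)]
\item If $\frac n{n-2}<\alpha<\frac{n+2}{n-2}$, then
\[
|\bu(x)|=(1+o(1))\,\lambda^{\frac1{\alpha-1}}|x|^{-\frac2{\alpha-1}}\quad\text{as }x\to0.
\]
\item If $\alpha=\frac{n+2}{n-2}$, there are $c=c(\bu)>0$ and $C=C(n)$ such that
\[
c|x|^{-\frac{n-2}2}\le|\bu(x)|\le C|x|^{-\frac{n-2}2}\quad\text{for all sufficiently small }|x|.
\]
\item If $1<\alpha<\frac n{n-2}$, then $|x|^{n-2}\bu(x)$ has a finite nonzero limit as $x\to0$. In particular, $c|x|^{2-n}\le|\bu(x)|\le C|x|^{2-n}$ near the origin, with $c,C>0$ depending on $\bu$.
\item If $\alpha=\frac n{n-2}$, then
\[
|\bu(x)|=(1+o(1))\left(\frac{(n-2)^2}{2|x|^2(-\log|x|)}\right)^{\frac{n-2}2}\quad\text{as }x\to0.
\]
\end{enumerate}
\end{theorem}

Part (iii) is a linear fact. The other three parts come from the next estimate and a study of spherical averages.

\begin{theorem}\label{thm:grad}
Let $\frac n{n-2}\le\alpha\le\frac{n+2}{n-2}$, and let $\bu$ be a nonnegative solution of \eqref{eq:main}. There is $\rho>0$, depending on $\bu$, such that for $1\le i\le m$,
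\begin{equation}\label{eq:grad}
|\nabla u_i|\le\frac{n-2}{|x|}\,u_i,\qquad|\nabla_\sigma u_i|\le\frac{n-2}{\rho}\,u_i\qquad\text{in }B_\rho\setminus\{0\},
\end{equation}
where $\nabla_\sigma$ is the part of the gradient orthogonal to $x$.
\end{theorem}

Section \ref{sec:linear} contains the linear lemma, and Section \ref{sec:spheres} proves Theorem \ref{thm:grad}. In Section \ref{sec:average} we reduce the problem to an ordinary differential equation. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:asym}.

\subsection{Notation and Terminology}

As in \cite{GKS}, the singularity is called removable if $|\bu|$ is bounded near the origin. We write $B_r(z)$ for an open ball, $B_r=B_r(0)$, and $\omega_n=|B_1|$. The fundamental solution of $-\Delta$ is $\Gamma(x)=|x|^{2-n}/(n(n-2)\omega_n)$. The average of $\bu$ over $\partial B_r$ is $\bar\bu(r)$, and $\fint$ is the average over $\Ss^{n-1}$. Constants in $O(\cdot)$ may depend on $\bu$.

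Inequalities between vectors, and positive parts of vectors, are taken componentwise. We set $\ff(\ba)=|\ba|^{\alpha-1}\ba$ and $V=|\bu|^{\alpha-1}$. The map $\ff$ is locally Lipschitz, and $0\le\ba\le\bb$ implies $\ff(\ba)\le\ff(\bb)$.

Each $u_i$ is superharmonic in $B_1\setminus\{0\}$, so it is either positive or identically zero. We discard the zero components and assume from now on that \emph{all components are positive}. Then $\bu$ is smooth in $B_1\setminus\{0\}$.

Apart from the strong maximum principle, we quote three textbook facts.
\begin{enumerate}[(F1)]
\item A nonnegative superharmonic function in $B_1\setminus\{0\}$ extends to a superharmonic function in $B_1$. The negative Laplacian of the extension is a nonnegative Radon measure, and its averages over $\partial B_r$ are nonincreasing in $r$ \cite[Chapters 3--5]{AG}.
\item Let $\phi$ be subharmonic and bounded above in a bounded domain. If $\limsup\phi\le0$ at every boundary point except one, $x_0$, then $\phi\le0$. (Apply the maximum principle to $\phi-\epsilon\Gamma(\cdot-x_0)$.)
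\item For $\phi\in C^2(B_s(x))$ one has, by \cite[Theorem 3.9]{GT},
\[
|\nabla\phi(x)|\le C(n)\Big(s^{-1}\sup_{B_s(x)}|\phi|+s\sup_{B_s(x)}|\Delta\phi|\Big).
\]
\end{enumerate}

\section{Integrability and a Linear Lemma}\label{sec:linear}

By (F1), there is a vector $\ba\ge0$ such that $-\Delta\bu=V\bu+\ba\delta_0$ in $B_1$, with $V\bu$ locally integrable (compare \cite{BL}). In particular,
\begin{equation}\label{eq:int}
|\bu|^\alpha\in L^1(B_{1/2}).
\end{equation}
The next lemma is the usual Neumann series argument for potentials of Kato class (see \cite{CZ}).

\begin{lemma}\label{lem:linear}
Suppose that $V\in L^p(B_{1/2})$ for some $p>\frac n2$. Then $\bu(x)/\Gamma(x)\to\ba$ as $x\to0$. If $\ba=0$, the singularity is removable.
\end{lemma}

\begin{proof}
For $0<R<\frac12$, set $T\phi(x)=\int_{B_R}\Gamma(x-\xi)V(\xi)\phi(\xi)\,d\xi$. Then
\begin{equation}\label{eq:riesz}
u_i=a_i\Gamma+h_i+Tu_i\quad\text{in }B_R\setminus\{0\},
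\end{equation}
with $h_i$ harmonic in $B_R$. The other three terms are bounded near $\partial B_R$, so $h_i$ is bounded.

Let $\gamma=2^{n-1}\sup_{B_R}T1$. By H\"older's inequality, $\gamma\to0$ as $R\to0$, and we take $R$ so small that $\gamma<1$. One of $|\xi|$ and $|x-\xi|$ is at least $|x|/2$, so
\[
\Gamma(x-\xi)\Gamma(\xi)\le2^{n-2}\,\Gamma(x)\big(\Gamma(x-\xi)+\Gamma(\xi)\big).
\]
This and Fubini's theorem give
\[
T1\le\gamma,\qquad T\Gamma\le\gamma\Gamma,\qquad\int_{B_R}V\,T\phi\le\gamma\int_{B_R}V\phi\quad\text{for }\phi\ge0.
\]
By the last inequality, $T^ku_i\to0$ in $L^1(B_R,V\,dx)$. Iterating \eqref{eq:riesz}, we obtain $u_i=\sum_{k\ge0}T^k(a_i\Gamma+h_i)$ almost everywhere. Hence, by continuity,
\[
|u_i-a_i\Gamma|\le\frac{\gamma a_i\Gamma+\sup|h_i|}{1-\gamma}\quad\text{in }B_R\setminus\{0\}.
\]
Both assertions follow, since $\gamma$ can be made arbitrarily small.
\end{proof}

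\section{Moving Spheres and the Gradient Estimate}\label{sec:spheres}

In this section and the next, $\frac n{n-2}\le\alpha\le\frac{n+2}{n-2}$. Let $c_0=\min_i\min_{\partial B_{1/2}}u_i>0$. By \eqref{eq:int} and $\alpha\ge\frac n{n-2}$, we can fix $0<\rho\le\frac18$ such that
\begin{equation}\label{eq:rho}
C_1\|\bu\|_{L^{n/(n-2)}(B_{2\rho})}<c_0,\qquad\text{where }C_1=(8e^2)^{n-2}\omega_n^{-\frac{n-2}n}.
\end{equation}

Let $B=B_r(z)$ be a ball with $\bar B\subset B_{2\rho}\setminus\{0\}$, so that $r<\frac18$ and $|z|<\frac14$. The inversion and the Kelvin transform with respect to $B$ are
\[
x^B=z+\frac{r^2(x-z)}{|x-z|^2},\qquad\bu^B(x)=\left(\frac r{|x-z|}\right)^{n-2}\bu(x^B).
\]
Let $D_B\subset B$ be the image of $B_{1/2}\setminus(\bar B\cup\{0\})$ under the inversion. It is a connected open set. Its boundary consists of $\partial B$, the point $0^B$, and the image $S_B$ of $\partial B_{1/2}$. We have $\bu^B=\bu$ on $\partial B$ and, since $\alpha\le\frac{n+2}{n-2}$,
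\begin{equation}\label{eq:kelvin}
-\Delta\bu^B=\left(\frac r{|x-z|}\right)^{n+2-(n-2)\alpha}\ff(\bu^B)\ge\ff(\bu^B)\quad\text{in }D_B.
\end{equation}
If $x\in S_B$, then $|x^B-z|>\frac14$. Thus $|x-z|<4r^2<\frac r2$ and $u_i^B(x)\ge c_0(4r)^{2-n}$. Consequently, $u_i<u_i^B$ on $S_B$ for every $i$, provided that
\begin{equation}\label{eq:small}
(4r)^{n-2}\max_{\bar B_{r/2}(z)}|\bu|<c_0.
\end{equation}

We call $B$ \emph{good} if $\bu\le\bu^B$ in $D_B$, and \emph{bad} otherwise. Thus $B$ is bad exactly when the open set
\[
A_B=\{x\in D_B:u_i(x)>u_i^B(x)\text{ for some }i\}
\]
is nonempty. On $\partial B$, with outer unit normal $\nu$, one has $\partial_\nu u_i^B=-\partial_\nu u_i-\frac{n-2}ru_i$. If $B$ is good, then $\partial_\nu(u_i^B-u_i)\le0$ there, that is,
\begin{equation}\label{eq:convex}
-\partial_\nu\log u_i\le\frac{n-2}{2r}\quad\text{on }\partial B.
\end{equation}

\begin{lemma}\label{lem:volume}
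Let $B'$ be a ball with closure in $B_{2\rho}\setminus\{0\}$. There is $\eta>0$ such that $|A_B|\ge\eta$ for every bad ball $B\subset B'$ that satisfies \eqref{eq:small}.
\end{lemma}

\begin{proof}
Let $L$ be the Lipschitz constant of $\ff$ on the ball of radius $\sup_{B'}|\bu|$ centered at $0\in\R^m$. Put $\bw=(\bu-\bu^B)^+$ in $D_B$ and $\bw=0$ elsewhere. Then $M=\sup|\bw|$ is positive and finite. In $D_B$ we have $0\le\bu-\bw\le\bu^B$, so \eqref{eq:kelvin} gives
\[
-\Delta(u_i-u_i^B)\le f_i(\bu)-f_i(\bu-\bw)\le L|\bw|.
\]
Hence $u_i-u_i^B-L\,\Gamma*|\bw|$ is subharmonic in $D_B$. It is bounded above, and it is nonpositive on $\partial B\cup S_B$ by \eqref{eq:small}. By (F2), it is nonpositive in $D_B$. Therefore
\[
w_i\le LM\,\Gamma*\chi_{A_B}\le C(n)LM|A_B|^{2/n}\quad\text{for every }i,
\]
which gives $1\le\sqrt m\,C(n)L|A_B|^{2/n}$.
\end{proof}

\begin{proposition}\label{prop:good}
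Every ball with closure in $B_{2\rho}\setminus\{0\}$ is good.
\end{proposition}

\begin{proof}
Suppose that such a ball $B'$ is bad, and let $r$ be the infimum of the radii of the bad balls contained in $B'$. All sufficiently small balls in $B'$ satisfy \eqref{eq:small} and have volume less than $\eta$, so $r>0$ by Lemma \ref{lem:volume}. Choose bad balls $B^{(k)}\subset B'$ whose radii tend to $r$ and whose centers tend to a point $z$, and set $B=B_r(z)\subset B'$. Every ball in $B'$ of radius less than $r$ is good. In particular $B_s(z)$ is good for $s<r$, and letting $s\to r$ shows that $B$ is good.

We claim that $B$ satisfies \eqref{eq:small}. Let $x\in\bar B_{r/2}(z)$ and let $\nu$ be any unit vector. The ball of radius $r/4$ with outer normal $\nu$ at $x$ lies in $B$, so it is good. By \eqref{eq:convex},
\[
|\nabla\log u_i|\le\frac{2(n-2)}r\quad\text{in }\bar B_{r/2}(z).
\]
It follows that
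\[
\max_{\bar B_{r/2}(z)}|\bu|\le e^{2(n-2)}\min_{\bar B_{r/2}(z)}|\bu|\le e^{2(n-2)}|B_{r/2}|^{-\frac{n-2}n}\|\bu\|_{L^{n/(n-2)}(B_{2\rho})},
\]
and \eqref{eq:rho} proves the claim. By continuity, $B^{(k)}$ also satisfies \eqref{eq:small} for large $k$, so $|A_{B^{(k)}}|\ge\eta$.

On the other hand, $B$ is good, so each $u_i^B-u_i$ is nonnegative in $D_B$, and superharmonic by \eqref{eq:kelvin}. It is positive on $S_B$, hence positive throughout $D_B$. A point of $D_B$ therefore lies outside $A_{B^{(k)}}$ for large $k$. A point outside $\bar D_B\cup\{z\}$ does too, because it eventually lies outside $D_{B^{(k)}}$. Since $\partial D_B$ is a null set, dominated convergence gives $|A_{B^{(k)}}|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
Let $0<|x|<\rho$ and $|\nu|=1$. The ball $B_r(x-r\nu)$ has outer normal $\nu$ at $x$. Its closure lies in $B_{2\rho}\setminus\{0\}$ whenever $2r\le\rho$ and $2r\,x\cdot\nu<|x|^2$. Applying Proposition \ref{prop:good} and \eqref{eq:convex}, and taking $r$ as large as these conditions allow, we obtain
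\[
-\partial_\nu\log u_i(x)\le(n-2)\max\left\{\frac1\rho,\frac{x\cdot\nu}{|x|^2}\right\}.
\]
The maximum is at most $1/|x|$ for every $\nu$, and it equals $1/\rho$ for $\nu\perp x$.
\end{proof}

\section{Asymptotic Radial Symmetry and A Priori Bound}\label{sec:average}

Let $\by(t)=\fint\bv(t,\theta)\,d\theta=r^\beta\bar\bu(r)$, where $r=e^{-t}$. Everything below concerns large $t$. Integrating the second inequality of \eqref{eq:grad} along great circles gives the asymptotic radial symmetry
\begin{equation}\label{eq:sym}
v_i(t,\theta)=(1+O(e^{-t}))\,y_i(t),\qquad|\nabla_\theta\bv|=O(e^{-t}|\by|).
\end{equation}
It is thus enough to determine the behavior of $|\by|$. Averaging \eqref{eq:cyl}, we find
\begin{equation}\label{eq:ode}
y_i''+\mu y_i'-\lambda y_i+W_iy_i=0,\qquad W_i=(1+O(e^{-t}))|\by|^{\alpha-1}.
\end{equation}
Set $q_i=\beta+y_i'/y_i=-r\bar u_i'(r)/\bar u_i(r)$. By \eqref{eq:ode}, (F1) and \eqref{eq:grad},
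\begin{equation}\label{eq:riccati}
q_i'=q_i(n-2-q_i)-W_i,\qquad0\le q_i\le n-2.
\end{equation}

\begin{lemma}\label{lem:upper}
For large $t$ we have $|\by|\le C(n,\alpha)$. Moreover, $\partial_t\bv$, $\by'$ and $\by''$ are $O(|\by|)$.
\end{lemma}

\begin{proof}
Since $0<\beta\le n-2$, \eqref{eq:riccati} gives $|y_i'|\le(n-2)y_i$. Hence $|\by|\ge e^{2-n}|\by(t)|$ on $[t,t+1]$. Integrating \eqref{eq:riccati} over this interval, we get for large $t$
\[
\tfrac12\big(e^{2-n}|\by(t)|\big)^{\alpha-1}\le\int_t^{t+1}W_1\le n-2+\tfrac14(n-2)^2.
\]
The bounds for $\partial_t\bv$ and $\by''$ follow from \eqref{eq:grad}, \eqref{eq:sym} and \eqref{eq:ode}.
\end{proof}

The case $\by\to0$ can be settled for all exponents at once. In the last step of the proof we follow the flux through $\partial B_r$; Ma and Zang \cite{MZ} use the same quantity for other systems at the exponent $\frac n{n-2}$.

\begin{lemma}\label{lem:weak}
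Suppose that $\by(t)\to0$ as $t\to\infty$ and that the singularity is not removable. Then $\alpha=\frac n{n-2}$, and
\begin{equation}\label{eq:log}
|\by(t)|=(1+o(1))\left(\frac{(n-2)^2}{2t}\right)^{\frac{n-2}2}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that each $q_i$ tends to $0$ or to $n-2$. Suppose that $\limsup q_i>\epsilon$, with $0<\epsilon<\frac{n-2}2$. Since $W_i\to0$, for large $t$ we have $q_i'\ge\frac12\epsilon(n-2-\epsilon)$ whenever $\epsilon\le q_i\le n-2-\epsilon$. So $q_i$ eventually exceeds $n-2-\epsilon$ and stays above this level. As $\epsilon$ can be taken arbitrarily small, $q_i\to n-2$.

If all the $q_i$ tend to $0$, then $|\bu|=O(|x|^{-\epsilon})$ for every $\epsilon>0$. Lemma \ref{lem:linear} then applies, with $\ba=0$, and the singularity is removable. Hence $q_j\to n-2$ for some $j$, that is, $y_j'/y_j\to n-2-\beta$. Since $y_j\to0$ and $\beta\le n-2$, this forces $\beta=n-2$. Thus $\alpha=\frac n{n-2}$, $\lambda=0$ and $\mu=n-2$.

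Now $y_i'=o(y_i)$ if $q_i\to n-2$. If $q_i\to0$, then $y_i=o(y_j)$, because $(\log(y_i/y_j))'=q_i-q_j\to2-n$. Altogether, $\by'=o(|\by|)$. The flux $\bg=\by'+(n-2)\by$ therefore satisfies, by \eqref{eq:ode},
\[
\bg=(n-2)\by+o(|\by|),\qquad\bg'=-|\by|^{\alpha-1}\by+o(|\by|^\alpha).
\]
Consequently,
\[
(|\bg|^{1-\alpha})'=(1-\alpha)|\bg|^{-1-\alpha}\,\bg\cdot\bg'\to(\alpha-1)(n-2)^{-\alpha}.
\]
Integration gives $|\by|^{1-\alpha}/t\to\frac{\alpha-1}{n-2}=\frac2{(n-2)^2}$, which is \eqref{eq:log}.
\end{proof}

\section{Exact Asymptotic Behavior of Local Solutions}\label{sec:asym}

From now on the singularity is not removable. For $\alpha\ge\frac n{n-2}$ we use the classical energy, as in \cite{GKS}:
\[
\Psi(t)=\fint\Big(|\partial_t\bv|^2-|\nabla_\theta\bv|^2-\lambda|\bv|^2+\frac2{\alpha+1}|\bv|^{\alpha+1}\Big)\,d\theta.
\]
Multiplying \eqref{eq:cyl} by $\partial_t\bv$, and using \eqref{eq:sym} and Lemma \ref{lem:upper}, we have
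\begin{equation}\label{eq:energy}
\Psi'=-2\mu\fint|\partial_t\bv|^2\,d\theta,\qquad\Psi=O(|\by|^2)=O(1).
\end{equation}

\subsection{Case $\frac n{n-2}\le\alpha<\frac{n+2}{n-2}$}

In this range $\mu>0$ and $\lambda\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (iv)]
By \eqref{eq:energy} and Jensen's inequality, $\int^\infty|\by'|^2\,dt<\infty$. Since $\by''$ is bounded, $\by'\to0$. Integrating \eqref{eq:ode} over $[t,t+1]$, we deduce that
\[
(|\by(t)|^{\alpha-1}-\lambda)\,\by(t)\to0.
\]
As $|\by|$ is continuous, it converges either to $0$ or to $\lambda^{\frac1{\alpha-1}}$.

If $\alpha>\frac n{n-2}$, Lemma \ref{lem:weak} excludes the limit $0$, and \eqref{eq:sym} gives (i). If $\alpha=\frac n{n-2}$, then $\lambda=0$, so $\by\to0$. In this case \eqref{eq:log} and \eqref{eq:sym} give (iv).
\end{proof}

\subsection{Case $\alpha=\frac{n+2}{n-2}$}

Here $\mu=0$ and $\lambda=\frac{(n-2)^2}4$, so $\Psi$ is constant. By \eqref{eq:cyl} and integration by parts on $\Ss^{n-1}$, so are the quantities
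\[
k_{ij}=\fint(v_i\,\partial_tv_j-v_j\,\partial_tv_i)\,d\theta,
\]
which also appear in \cite{GKS,COS}. As in \cite{KMPS}, the lower bound comes from evaluating conserved quantities at small local minima.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
The upper bound is contained in Lemma \ref{lem:upper} and \eqref{eq:sym}. For the lower bound, suppose that $\liminf_{t\to\infty}|\by|=0$. The constants $\Psi$ and $k_{ij}$ are $O(|\by|^2)$, so they all vanish.

We express this in terms of $\by$. On the annulus $\frac r2<|x|<2r$, \eqref{eq:grad}, \eqref{eq:sym} and Lemma \ref{lem:upper} give
\[
\bu-\bar\bu=O(r|\bar\bu(r)|),\qquad\Delta(\bu-\bar\bu)=O(r|\bar\bu(r)|^\alpha)=O(r^{-1}|\bar\bu(r)|).
\]
By (F3), $\nabla(\bu-\bar\bu)=O(|\bar\bu(r)|)$ on $\partial B_r$, and hence $\partial_t\bv=\by'+O(e^{-t}|\by|)$. Together with \eqref{eq:sym}, this turns the identities $\Psi=0$ and $k_{ij}=0$ into
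\[
\frac{|\by'|^2}{|\by|^2}=\lambda-\frac2{\alpha+1}|\by|^{\alpha-1}+O(e^{-t}),\qquad\frac{y_iy_j'-y_jy_i'}{|\by|^2}=O(e^{-t}).
\]
Lagrange's identity $|\by|^2|\by'|^2=(\by\cdot\by')^2+\sum_{i<j}(y_iy_j'-y_jy_i')^2$ now yields
\begin{equation}\label{eq:neck}
\left(\frac d{dt}\log|\by|\right)^2=\lambda-\frac2{\alpha+1}|\by|^{\alpha-1}+O(e^{-t}).
\end{equation}

By Lemma \ref{lem:weak}, $\by$ does not tend to $0$. Thus $\liminf|\by|=0<\limsup|\by|$, and $|\by|$ has local minima at points $t_k\to\infty$ with $|\by(t_k)|\to0$. At these points \eqref{eq:neck} reads $0=\lambda+o(1)$, which is impossible. Hence $\liminf|\by|>0$, and \eqref{eq:sym} gives the lower bound.
\end{proof}

\subsection{Case $1<\alpha<\frac n{n-2}$}

Only Section \ref{sec:linear} is needed here.

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
By \eqref{eq:int}, $V\in L^p(B_{1/2})$ with $p=\frac\alpha{\alpha-1}$, and $p>\frac n2$ because $\alpha<\frac n{n-2}$. Lemma \ref{lem:linear} shows that $\bu/\Gamma\to\ba$, and that $\ba\ne0$ since the singularity is not removable.
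\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D.H. Armitage and S.J. Gardiner, \emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{Av} P. Aviles, \emph{Local behavior of solutions of some elliptic equations}, Comm. Math. Phys. \textbf{108} (1987), 177--192.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{BL} H. Brezis and P.-L. Lions, \emph{A note on isolated singularities for linear elliptic equations}, Adv. Math. Suppl. Stud. \textbf{7A} (1981), 263--266.

\bibitem{CGS} L.A. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CJSX} L. Caffarelli, T. Jin, Y. Sire and J. Xiong, \emph{Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities}, Arch. Ration. Mech. Anal. \textbf{213} (2014), 245--268.

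\bibitem{COS} R. Caju, J.M. do \'O and A. Silva Santos, \emph{Qualitative properties of positive singular solutions to nonlinear elliptic systems with critical exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{36} (2019), 1575--1601.

\bibitem{CL} C.-C. Chen and C.-S. Lin, \emph{Local behavior of singular positive solutions of semilinear elliptic equations with Sobolev exponent}, Duke Math. J. \textbf{78} (1995), 315--334.

\bibitem{CYY} Z. Chen, H. Yang and J. Yu, \emph{Qualitative analysis of positive singular solutions for a critical elliptic system in a punctured ball}, arXiv:2606.26517.

\bibitem{CZ} K.L. Chung and Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, Berlin, 1995.

\bibitem{DY} X. Du and H. Yang, \emph{Symmetry, monotonicity, and asymptotics of singular solutions to semilinear elliptic equations}, arXiv:2609.16516.

\bibitem{GKS} M. Ghergu, S. Kim and H. Shahgholian, \emph{Isolated singularities for semilinear elliptic systems with power-law nonlinearity}, Anal. PDE \textbf{13} (2020), 701--739; arXiv:1804.04291.

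\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981), 525--598.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, \emph{Refined asymptotics for constant scalar curvature metrics with isolated singularities}, Invent. Math. \textbf{135} (1999), 233--272.

\bibitem{CLi} C. Li, \emph{Local asymptotic symmetry of singular solutions to nonlinear elliptic equations}, Invent. Math. \textbf{123} (1996), 221--231.

\bibitem{LN} Y.Y. Li and L. Nguyen, \emph{Symmetry, quantitative Liouville theorems and analysis of large solutions of conformally invariant fully nonlinear elliptic equations}, arXiv:1604.06039.

\bibitem{LZ} Y.Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. \textbf{80} (1995), 383--417.

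\bibitem{Lions} P.-L. Lions, \emph{Isolated singularities in semilinear problems}, J. Differential Equations \textbf{38} (1980), 441--450.

\bibitem{MZ} S. Ma and S. Zang, \emph{Sharp bounds and asymptotic profiles for Lane--Emden systems at the Serrin threshold}, arXiv:2611.03483.

\bibitem{Sch} R. Schoen, \emph{On the number of constant scalar curvature metrics in a conformal class}, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52}, Longman, 1991, 311--320.

\end{thebibliography}

\end{document}
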